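# A short proof of strong well-posedness for the inhomogeneous Navier–Stokes–BGK system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Lee and Yun proved that the inhomogeneous Navier–Stokes–BGK system has a unique strong solution on any prescribed time interval if the data are small. We give a short, self-contained proof. A single product rule bounds the fluid velocity without estimating any derivative of the particle distribution or of the fluid density. A single difference estimate then gives both existence and uniqueness. The derivatives of the initial distribution need not be small, and its prescribed lower bound is replaced by positivity.

## 1. The result

For $x\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ and $v\in\mathbb R^3$, consider

$$
\begin{aligned}
&\partial_t f+v\cdot\nabla_x f+\operatorname{div}_v((u-v)f)=\rho_f(\mathcal M(f)-f),\\
&\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \operatorname{div}u=0,\\
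&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)-\Delta u+\nabla p=j_f-\rho_f u,
\end{aligned}\tag{1}
$$

with initial data $(f_0,\rho_0,u_0)$. Here

$$
\rho_f=\int f\,dv,\qquad j_f=\rho_fU_f=\int vf\,dv,\qquad 3\rho_f\sigma_f^2=\int|v-U_f|^2f\,dv,
$$

$$
\mathcal M(f)=\frac{\rho_f}{(2\pi\sigma_f^2)^{3/2}}\exp\Big(-\frac{|v-U_f|^2}{2\sigma_f^2}\Big),\qquad \mathcal M(0)=0.
$$

Write $\langle v\rangle=1+|v|$ and $\|f\|_q=\|\langle v\rangle^qf\|_{L^\infty}$. The spaces $L^\infty_q$ and $W^{1,\infty}_q$ have norms $\|f\|_q$ and $\|f\|_q+\|\nabla_{x,v}f\|_q$. We abbreviate $L^r(0,T;B)$ to $L^rB$. A *strong solution* is a distributional solution with

$$
0\le f\in L^\infty W^{1,\infty}_q,\qquad \rho\in C([0,T];H^3),\qquad u\in C([0,T];H^2)\cap L^2H^3. \tag{2}
$$

**Theorem.** *Let $T>0$, $q>5$ and $K\ge1$. There is $C_0=C_0(T,q,K)\ge1$ with the following property. Suppose that*

1. *$\rho_0\in H^3$ and $K^{-1}\le\rho_0\le K$;*
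2. *$f_0\in W^{1,\infty}_q$ is positive everywhere, and $u_0\in H^2$ is divergence free;*
3. *$\varepsilon:=\|f_0\|_q+\|u_0\|_{H^2}\le C_0^{-2}$.*

*Then (1) has exactly one strong solution on $[0,T]$, and*

$$\|f(t)\|_q+\|u(t)\|_{H^2}\le C_0\varepsilon .$$

*The map $t\mapsto f(t)$ is weak-$*$ continuous in $W^{1,\infty}_q$ and Lipschitz in $L^\infty_{q-1}$.*

### Previous results

The best previous result for (1), and the only proof I know, is due to Choi, Lee and Yun [1, Theorem 1.1]. They also assume that $\|\nabla_{x,v}f_0\|_q$ is small and that $f_0>\varepsilon_1\langle v\rangle^{-q-3-a}$ for some $\varepsilon_1,a>0$. Their fluid estimates follow Choi and Kwon [2]. Related results concern weak solutions with constant fluid density and collision frequency [3], compressible fluids [4], and the collisionless system [5].

Two phrases in the statement of [1] need correction. Section 4 justifies both corrections.

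- **Time continuity.** The solution class is printed there with $f\in C([0,T];W^{1,\infty}_q)$. This is false in the norm topology, even for arbitrarily small admissible data. We prove it in the weak-$*$ topology, which is the one in which [1] takes limits in that space. Our uniqueness statement covers both readings.
- **The threshold.** It is said there to depend only on $T$, but this treats $q$ and $\rho_0$ as fixed. The constants absorbed by smallness in [1, Appendix A] involve $\inf\rho_0$ and $\|\rho_0\|_{H^3}$. Our threshold depends on $\rho_0$ only through $K$. Uniformity in $K$ is proved neither there nor here.

### What is new

The theorem contains that of [1], so read, under weaker hypotheses. In particular, the threshold is independent of $\|\rho_0\|_{H^3}$, of $\nabla_{x,v} f_0$, and of any lower bound for $f_0$. The last point matters because the hypotheses of [1] force $\varepsilon_1$ to lie below the threshold.

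We keep the linearization of the kinetic equation used in [1] and simplify the rest in three ways.

- Convection and drag both go into the source of a Stokes problem. This source is a sum of products, each with one factor obeying a balance law. The identity (13) and one linear lemma then replace the four-step nonlinear estimate of [1, Appendix A].
- We subtract equations instead of comparing characteristics, and measure density differences in $L^\infty$ instead of $H^2$. One short estimate replaces the five Cauchy lemmas of [1, Section 4].
- One moment inequality and compactness of a parameter set replace the four lemmas of [1, Section 2].

Beyond elementary functional analysis, we use only the method of characteristics, Sobolev embeddings, and the $L^r$-boundedness of $\nabla^2\Delta^{-1}$ on $\mathbb T^3$ for $1<r<\infty$.

## 2. Three tools

### The Maxwellian

Put $Q(g)=\rho_g\mathcal M(g)$. Part (a) below is due to Perthame and Pulvirenti [6], and the Chebyshev argument we use also appears in [8, 9]. For (b), compare [7].

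**Lemma 1.** *Consider nonnegative functions of $v$, and let $q>5$.*

*(a) $\|\mathcal M(g)\|_q\le C_q\|g\|_q$, and hence $\|Q(g)\|_q\le C_q\|g\|_q^2$.*

*(b) Given $\kappa,R>0$, there is $L$ such that, on the convex set $\{g\ge0:\ \rho_g\ge\kappa,\ \|g\|_q\le R\}$,*

$$\|Q(g)-Q(h)\|_q\le L\|g-h\|_q,\qquad \|\nabla_vQ(g)\|_q\le L .$$

*Proof.* Let $g\ne0$ and write $(n,U,\sigma)=(\rho_g,U_g,\sigma_g)$. We claim that

$$
n\sigma^{-3}(\langle U\rangle+\sigma)^q\le C_q\|g\|_q. \tag{3}
$$

By Chebyshev's inequality, the ball $|v-U|\le2\sigma$ carries mass at least $n/4$. If $4\sigma\le\langle U\rangle$, then $\langle v\rangle\ge\langle U\rangle/2$ on this ball. Hence $n\le C_q\sigma^3\langle U\rangle^{-q}\|g\|_q$, which gives (3). If $4\sigma>\langle U\rangle$, split the second moment at $|v|=\sigma$:

$$3n\sigma^2\le\int|v|^2g\,dv\le n\sigma^2+C_q\sigma^{5-q}\|g\|_q .$$

Thus $n\sigma^{q-3}\le C_q\|g\|_q$, which again gives (3).

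With $y=(v-U)/\sigma$ we have $\langle v\rangle\le(\langle U\rangle+\sigma)\langle y\rangle$. Since $\langle y\rangle^qe^{-|y|^2/2}$ is bounded, (a) follows.

On the set in (b), the bounds $\kappa\le n\le C_qR$ and (3) confine $(n,U,\sigma)$ to a compact subset of $(0,\infty)\times\mathbb R^3\times(0,\infty)$. These parameters are smooth functions of the moments $m(g)=\int(1,v,|v|^2)g\,dv$. The first derivatives of $Q$ with respect to $m$ and $v$ are therefore polynomials times Gaussians, uniformly bounded by $L\langle v\rangle^{-q}$. Since $|m(g)-m(h)|\le C_q\|g-h\|_q$, the mean value theorem on the segment from $g$ to $h$ proves (b). ∎

If $g(x,\cdot)$ lies in the set of (b) for every $x$, difference quotients in $x$ give

$$
\|\nabla_{x,v}Q(g)\|_q\le L(1+\|\nabla_xg\|_q). \tag{4}
$$

### Transport

Let $w(t,x)$ and $b(t,x)$ be bounded, with $w\in L^1W^{1,\infty}$. Consider

$$
\partial_tf+v\cdot\nabla_xf+\operatorname{div}_v((w-v)f)+bf=S,\qquad f(0)=f_0. \tag{5}
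$$

Let $Z(s)=(X(s),V(s))$ solve $\dot X=V$, $\dot V=w(s,X)-V$, with $Z(t)=(x,v)$. Then

$$V(s)=e^{t-s}v-\int_s^te^{\tau-s}w(\tau,X(\tau))\,d\tau .$$

Hence $C^{-1}\langle v\rangle\le\langle V(s)\rangle\le C\langle v\rangle$. Gronwall's inequality also gives $|\nabla_{x,v}Z(s)|\le C$. The unique solution of (5) is

$$
f(t,x,v)=E(0)f_0(Z(0))+\int_0^tE(s)S(s,Z(s))\,ds,\qquad E(s)=e^{\int_s^t(3-b(\tau,X(\tau)))\,d\tau}. \tag{6}
$$

In particular,

$$
\|f(t)\|_q\le C\|f_0\|_q+C\int_0^t\|S\|_q\,ds. \tag{7}
$$

Here $C$ depends only on $T$, $q$ and upper bounds for $\|w\|_{L^1W^{1,\infty}}$ and $\|b\|_{L^\infty}$.

### The Stokes problem

Let $\mathbb P$ be the orthogonal projection of $L^2$ onto divergence-free fields, constants included. For $K^{-1}\le\rho(t,x)\le K$, consider

$$
\mathbb P(\rho u_t)-\Delta u=\mathbb PG,\qquad\operatorname{div}u=0,\qquad u(0)=u_0. \tag{8}
$$

The first equation says that $\rho u_t-\Delta u+\nabla p=G$ for some $p$. Define the space $Y$ by the norm

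$$\|u\|_Y=\|u\|_{L^\infty H^2}+\|u\|_{L^2W^{2,6}}+\|u_t\|_{L^\infty L^2}+\|u_t\|_{L^2H^1}.$$

This norm controls $\|u\|_{L^\infty L^\infty}$ and $\|u\|_{L^1W^{1,\infty}}$. The following two energy estimates are classical for inhomogeneous fluids; see, for example, [10].

**Lemma 2.** *(a) If $u\in L^2H^2$ solves (8) with $u_t\in L^2L^2$ and $u_0=0$, then*

$$\|u(t)\|_{H^1}^2+\int_0^t\|u\|_{H^2}^2\,ds\le C(T,K)\int_0^t\|G\|_{L^2}^2\,ds .$$

*(b) Suppose that $\rho$ is Lipschitz and $\rho_t+\operatorname{div}(\rho w)=0$ with $w$ bounded. If $\operatorname{div}u_0=0$ and the right side below is finite, then (8) has a unique solution in $Y$, and*

$$\|u\|_Y\le C\big(\|u_0\|_{H^2}+\|G\|_{L^\infty L^6}+\|G_t\|_{L^2H^{-1}}\big).$$

*Here $C$ depends only on $T$, $K$ and an upper bound for $|w|$.*

*Proof.* Since $-\Delta u=\mathbb P(G-\rho u_t)$, for almost every time we have

$$
\|u\|_{W^{2,r}}\le C\big(\|G\|_{L^r}+\|u_t\|_{L^r}+\|u\|_{L^2}\big),\qquad r=2,6. \tag{9}
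$$

(a) Testing with $u_t$ gives

$$K^{-1}\|u_t\|_{L^2}^2+\frac d{dt}\|\nabla u\|_{L^2}^2\le K\|G\|_{L^2}^2 .$$

Integrate in time, and then use $u(t)=\int_0^tu_t\,ds$ and (9).

(b) Use Galerkin approximations $u^N$ in the divergence-free trigonometric polynomials of degree at most $N$, with $u^N(0)$ the Fourier truncation of $u_0$. They solve linear ODEs with a Lipschitz, positive definite mass matrix and a source in $H^1(0,T)$. We may therefore differentiate in time and test with $z=u^N_t$. Since $\frac12\int\rho_t|z|^2=\int\rho(w\cdot\nabla z)\cdot z$, we obtain

$$
\begin{aligned}
\frac12\frac d{dt}\int\rho|z|^2+\|\nabla z\|_{L^2}^2
&=\langle G_t,z\rangle-\int\rho(w\cdot\nabla z)\cdot z\\
&\le\frac12\|\nabla z\|_{L^2}^2+C\|z\|_{L^2}^2+C\|G_t\|_{H^{-1}}^2 .
\end{aligned}
$$

Testing the undifferentiated equation at $t=0$ with $z(0)$ gives

$$\|z(0)\|_{L^2}\le K(\|\Delta u_0\|_{L^2}+\|G\|_{L^\infty L^2}).$$

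Gronwall's inequality now gives the required bound for $u_t^N$ in $L^\infty L^2\cap L^2H^1$. A subsequence of $u^N$ converges weakly in $H^1(0,T;H^1)$ to a solution of (8), and (9) bounds the rest of its $Y$-norm. Uniqueness follows from (a). ∎

## 3. Proof of the theorem

Assume $\varepsilon\le1$. From now on $C$ depends only on $T,q,K$. Constants denoted by $L$ may also depend on the data, and they never enter a smallness condition.

Given $(g,w)$, solve successively the linear problems

$$
\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+\operatorname{div}_v((w-v)f)+\rho_gf=Q(g),\\
&\rho_t+w\cdot\nabla\rho=0,\\
&\rho u_t-\Delta u+\nabla p=G:=j_f-\rho_fw-\rho\,w\cdot\nabla w,\qquad\operatorname{div}u=0,
\end{aligned}\tag{10}
$$

with data $(f_0,\rho_0,u_0)$. Set $\Phi(g,w)=(f,u)$. A fixed point of $\Phi$ solves (1).

Let $\mathcal B$ be the set of pairs with $g\ge0$ continuous, $\operatorname{div}w=0$, and

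$$
\|w\|_Y\le\sqrt\varepsilon,\qquad\|g(t)\|_q\le\sqrt\varepsilon,\qquad\rho_g\ge\kappa,\qquad\|\nabla_{x,v}g(t)\|_q\le\Lambda e^{\Lambda t} \tag{11}
$$

on $[0,T]$. The constants $\kappa$ and $\Lambda$ are chosen in Step 1, in that order. Steps 1 and 2 show that $\Phi(\mathcal B)\subset\mathcal B$.

### Step 1. The transported quantities

Let $(g,w)\in\mathcal B$. Transport along the flow of $w$ gives

$$K^{-1}\le\rho\le K,\qquad |\nabla\rho|+|\rho_t|\le C\|\nabla\rho_0\|_{L^\infty}.$$

By (6), $f$ is continuous and nonnegative. By Lemma 1(a) and (7),

$$\|Q(g(t))\|_q+\|f(t)\|_q\le C\varepsilon .$$

There are $R\ge1$ and $c\in(0,1]$, depending only on $T$ and $q$, such that $E(0)\ge c$, and $|V(0)|\le R$ whenever $|v|\le1$. Integrating the first term of (6) over $|v|\le1$ gives

$$\rho_f\ge\kappa:=c\min_{x\in\mathbb T^3,\ |v|\le R}f_0>0 .$$

Next differentiate (6). We have $|\nabla_{x,v}Z|\le C$ and $|\nabla_{x,v}E|\le C\int_0^t\|\nabla_xg\|_q\,ds$. Together with (4), these give

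$$\|\nabla_{x,v}f(t)\|_q\le L+L\int_0^t\|\nabla_{x,v}g\|_q\,ds\le Le^{\Lambda t}.$$

This $L$ depends only on $T,q,\kappa$ and $\|\nabla_{x,v}f_0\|_q$. Choose $\Lambda=\max(L,\|\nabla_{x,v}f_0\|_q)$. With these choices we also have $(f_0,0)\in\mathcal B$.

### Step 2. The fluid velocity

The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give

$$
\begin{aligned}
\|w\cdot\nabla w\|_{H^1}&\le C\|w\|_{H^2}^2,\\
\|w\cdot\nabla z\|_{L^2}+\|z\cdot\nabla w\|_{L^2}&\le C\|w\|_{H^2}\|z\|_{H^1}.
\end{aligned}\tag{12}
$$

Since $q>5$, we may integrate the kinetic equation against $\phi\in\{1,v_1,v_2,v_3\}$:

$$\partial_t\int\phi f\,dv=-\operatorname{div}_x\int v\phi f\,dv+\int\big[f\,(w-v)\cdot\nabla_v\phi+\phi\,(Q(g)-\rho_gf)\big]dv .$$

By Step 1, all three integrals are bounded pointwise by $C\varepsilon$.

Each component of $G$ is therefore a sum of products $\pm ah$ in which $a$ obeys a balance law $a_t=\operatorname{div}A+B$. Put $[h]=\|h\|_{L^\infty H^1}+\|h_t\|_{L^2L^2}$. There are two kinds of product.

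- **Drag.** Here $a=\int\phi f\,dv$, and $h$ is $1$ or a component of $w$. Then $|a|+|A|+|B|\le C\varepsilon$ and $[h]\le C$.
- **Convection.** Here $(a,A,B)=(\rho,-\rho w,0)$, and $h$ is a component of $w\cdot\nabla w$. Then $|a|+|A|\le C$, and $[h]\le C\varepsilon$ by (12) with $z=w_t$.

In both cases $\|ah\|_{L^\infty L^6}\le C\varepsilon$. Moreover, the product rule

$$
(ah)_t=\operatorname{div}(Ah)-A\cdot\nabla h+Bh+ah_t \tag{13}
$$

gives $\|(ah)_t\|_{L^2H^{-1}}\le C\varepsilon$. Lemma 2(b) now produces $u$, and together with Step 1 it yields

$$
\sup_t\|f(t)\|_q+\|u\|_Y\le C_0\varepsilon,\qquad C_0=C_0(T,q,K)\ge1. \tag{14}
$$

If $\varepsilon\le C_0^{-2}$, the right side is at most $\sqrt\varepsilon$. Hence $\Phi(\mathcal B)\subset\mathcal B$. No further smallness will be needed.

### Step 3. The difference estimate

For $i=1,2$, let $(f_i,\rho_i,u_i)$ solve (10) with input $(g_i,w_i)$ and the same initial data. We assume only the following:

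- $g_i,f_i\in L^\infty W^{1,\infty}_q$, with $g_i\ge0$ and $\inf\rho_{g_i}>0$;
- $K^{-1}\le\rho_i\le K$, and $\nabla\rho_i$ is bounded;
- $w_i,u_i\in L^\infty H^2\cap L^1W^{1,\infty}$, with time derivatives in $L^\infty L^2$.

In this step $L$ depends on these bounds, so it is uniform for inputs in $\mathcal B$.

Write $\hat f=f_1-f_2$, and likewise for the other quantities. Set

$$D[\hat g,\hat w](t)=\|\hat w(t)\|_{H^1}^2+\int_0^t\big(\|\hat g\|_q^2+\|\hat w\|_{H^2}^2\big)ds .$$

The difference $\hat f$ solves (5) with $w=w_1$, $b=\rho_{g_1}$, zero data, and

$$S=Q(g_1)-Q(g_2)-\rho_{\hat g}f_2-\hat w\cdot\nabla_vf_2 .$$

Also $(\partial_t+w_1\cdot\nabla)\hat\rho=-\hat w\cdot\nabla\rho_2$. Apply (7) and Lemma 1(b) to $\hat f$, and integrate the equation for $\hat\rho$ along the flow of $w_1$. This gives

$$
\|\hat f(t)\|_q+\|\hat\rho(t)\|_{L^\infty}\le L\int_0^t\big(\|\hat g\|_q+\|\hat w\|_{L^\infty}\big)ds\le L\,D[\hat g,\hat w](t)^{1/2}. \tag{15}
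$$

Finally, $\hat u$ solves (8) with density $\rho_1$, zero data, and source

$$j_{\hat f}-\rho_{\hat f}w_1-\rho_{f_2}\hat w-\hat\rho\,(\partial_tu_2+w_1\cdot\nabla w_1)-\rho_2(\hat w\cdot\nabla w_1+w_2\cdot\nabla\hat w).$$

By (12), the $L^2$-norm of this source is at most $L(\|\hat f\|_q+\|\hat\rho\|_{L^\infty}+\|\hat w\|_{H^1})$. Lemma 2(a) and (15) yield

$$
D[\hat f,\hat u](t)\le L\int_0^tD[\hat g,\hat w](s)\,ds. \tag{16}
$$

### Step 4. Existence and regularity

Let $(g^n,w^n)=\Phi^n(f_0,0)\in\mathcal B$. By (16),

$$D[g^{n+1}-g^n,\,w^{n+1}-w^n](t)\le C\,\frac{(Lt)^n}{n!}.$$

The square roots of these bounds are summable. Hence $w^n$ converges in $C([0,T];H^1)\cap L^2H^2$. By (15), $g^n$ converges in $L^\infty_q$, uniformly in time. The bounds (11) pass to the limit $(f,u)$, by weak or weak-$*$ lower semicontinuity of the norms. Thus $(f,u)\in\mathcal B$.

Applying (16) to the inputs $(g^n,w^n)$ and $(f,u)$ shows that $\Phi(f,u)=(f,u)$. We have therefore solved (1), with the bound (14). It remains to check the regularity.

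*Velocity.* The functions $\rho,\rho_f,j_f$ are uniformly Lipschitz in $x$. By (12) and $u\in Y$, it follows that $-\Delta u=\mathbb P(G-\rho u_t)\in L^2H^1$. Hence $u\in L^2H^3$. Together with $u_t\in L^2H^1$, this gives $u\in C([0,T];H^2)$.

*Density.* For $|\alpha|\le3$, Leibniz's rule and the embeddings used in (12) give

$$(\partial_t+u\cdot\nabla)\partial^\alpha\rho=R_\alpha,\qquad\|R_\alpha\|_{L^2}\le C\|u\|_{H^3}\|\rho\|_{H^3}.$$

The flow of $u$ preserves measure. Gronwall's inequality, applied first with $u$ and $\rho_0$ mollified in $x$, therefore gives $\rho\in L^\infty H^3$. Then $R_\alpha\in L^1L^2$, and integration along the flow gives $\partial^\alpha\rho\in C([0,T];L^2)$.

*Particles.* By (11), $f$ is bounded in $W^{1,\infty}_q$. The kinetic equation then bounds $\|\partial_tf\|_{q-1}$, so $f$ is Lipschitz in time with values in $L^\infty_{q-1}$. These two facts imply that $\langle v\rangle^qf$ and $\langle v\rangle^q\nabla_{x,v}f$ are weak-$*$ continuous in time with values in $L^\infty$.

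### Step 5. Uniqueness

Let $(f,\rho,u)$ be any strong solution with the given data, not assumed small. It solves (10) with input $(f,u)$. We check the assumptions of Step 3.

By (2), $u\in L^1W^{1,\infty}$ and $\rho$ is Lipschitz in $(t,x)$. Transport gives $K^{-1}\le\rho\le K$, and (6) gives $\inf\rho_f>0$ as in Step 1. Only the bound on $u_t$ remains.

The momentum equation shows that $J=\mathbb P(\rho u)$ is Lipschitz in time with values in $L^2$. For the divergence-free field $z=u(t)-u(s)$, we have

$$
\begin{aligned}
K^{-1}\|z\|_{L^2}^2\le\int\rho(t)|z|^2
&=\int\big[J(t)-J(s)-(\rho(t)-\rho(s))u(s)\big]\cdot z\\
&\le L|t-s|\,\|z\|_{L^2}.
\end{aligned}
$$

Hence $u_t\in L^\infty L^2$.

For two strong solutions with the same data, (16) now reads $D(t)\le L\int_0^tD\,ds$. Thus $D=0$, and (15) gives $\hat\rho=0$ as well. The theorem is proved. ∎

## 4. On the formulation in [1]

This section is not used in the proof.

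**Norm continuity fails.** Take $\rho_0=1$, $u_0=0$ and

$$f_0=c(2+\cos x_1)\langle v\rangle^{-q}.$$

These data satisfy all the hypotheses of [1] when $c>0$ is small. For any strong solution, evaluate (6) at $x=0$ and $v=v(t):=\pi e_1/(e^t-1)$. Since $u$ is bounded, as $t\downarrow0$ we have

$$X(0)=-\pi e_1+O(t^2),\qquad \frac{\langle V(0)\rangle}{\langle v(t)\rangle}\to1,\qquad E(0)\to1 .$$

By Lemma 1(a), the integral term of (6) is $O(t)\langle v(t)\rangle^{-q}$. Therefore

$$\langle v(t)\rangle^qf(t,0,v(t))\to c,\qquad\text{whereas}\qquad\langle v(t)\rangle^qf_0(0,v(t))=3c .$$

Both functions are continuous in $(x,v)$, so $\liminf_{t\downarrow0}\|f(t)-f_0\|_q\ge2c$. Thus $f$ is not norm continuous even in $L^\infty_q$.

**The estimates of [1] must depend on $\rho_0$.** Take $\rho_0\equiv c$ and $u_0=0$. Let $f_0$ be the multiple of $\langle v-e_1\rangle^{-q}$ with $\rho_{f_0}=c$. By Step 5 and translation invariance, a strong solution is independent of $x$. The moment and momentum equations reduce to

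$$U_f'=u-U_f,\qquad u'=U_f-u,\qquad U_f(0)=e_1 .$$

Hence $u(t)=\frac12(1-e^{-2t})e_1$ for every $c$, although $\|f_0\|_{W^{1,\infty}_q}=O(c)$. The bound $\|u\|_{H^2}\le\varepsilon^\alpha$ of [1, Proposition 3.1], on which that proof rests, therefore cannot hold uniformly in $\inf\rho_0$.

The role of $\sup\rho_0$ is visible already without particles. If $\rho\equiv R$, the substitution

$$u(t,x)=\frac\lambda R\,\tilde u\Big(\frac{\lambda^2t}R,\lambda x\Big)$$

gives the unit-density Navier–Stokes equations on a torus of side $2\pi\lambda$. Let $\tilde u(0)$ be any smooth, compactly supported, divergence-free field, and take $R=\lambda^{7/4}$ with $\lambda\to\infty$. Then $\|u_0\|_{H^2}=O(\lambda^{-1/4})$, while $[0,T]$ corresponds to $[0,\lambda^{1/4}T]$. A threshold independent of $\sup\rho_0$ would thus be, for the fluid equations alone, a large-data regularity statement for three-dimensional Navier–Stokes.

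## References

[1] Y.-P. Choi, J. Lee and S.-B. Yun, *Strong solutions to the inhomogeneous Navier–Stokes–BGK system*, Nonlinear Anal. Real World Appl. **57** (2021), 103196. Statements and numbering are quoted from arXiv:1909.10680.

[2] Y.-P. Choi and B. Kwon, *Global well-posedness and large-time behavior for the inhomogeneous Vlasov–Navier–Stokes equations*, Nonlinearity **28** (2015), 3309–3336.

[3] Y.-P. Choi and S.-B. Yun, *Global existence of weak solutions for Navier–Stokes–BGK system*, Nonlinearity **33** (2020), 1925–1955.

[4] Y.-P. Choi and J. Jung, *Local well-posedness for the compressible Navier–Stokes–BGK model in Sobolev spaces with exponential weight*, arXiv:2209.14729.

[5] H.-L. Li, L.-Y. Shou and Y. Zhang, *Exponential stability of the inhomogeneous Navier–Stokes–Vlasov system in vacuum*, arXiv:2311.06765.

[6] B. Perthame and M. Pulvirenti, *Weighted $L^\infty$ bounds and uniqueness for the Boltzmann BGK model*, Arch. Rational Mech. Anal. **125** (1993), 289–295.

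[7] S.-B. Yun, *Classical solutions for the ellipsoidal BGK model with fixed collision frequency*, J. Differential Equations **259** (2015), 6009–6037.

[8] S. Park and S.-B. Yun, *The Boltzmann–BGK model with nontrivial collision frequency near vacuum*, arXiv:2609.24600.

[9] D. Lee, *Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations*, arXiv:2611.23902.

[10] H. J. Choe and H. Kim, *Strong solutions of the Navier–Stokes equations for nonhomogeneous incompressible fluids*, Comm. Partial Differential Equations **28** (2003), 1183–1201.
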